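\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fr}{Frob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title[Hecke-type congruences for the spt-function]{Hecke-type congruences for Andrews' spt-function\\ to an arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan proved that the generating function of $\spt(n)$ is an eigenform of $T(\ell^2)$ modulo $32760$ for all primes $\ell\nmid 32760$. Garvan and Jennings-Shaffer raised the power of $2$ for $\ell$ in certain classes modulo $24$. We treat every modulus $M$. We reduce the congruence modulo $M$ to an explicit finite number of its instances, and this number is zero exactly when $M\mid 32760$. We show that the congruence modulo $M$ holds for a set of primes $\ell$ of positive density, and we find the largest possible modulus on every arithmetic progression of primes. We also give explicit new congruences modulo $11$, $17$, $19$, $25$ and $32$.
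\end{abstract}

\maketitle

\section{Introduction}

Let $\spt(n)$ count the smallest parts in all partitions of $n$. This function was introduced by Andrews \cite{An}, and Bringmann \cite{Br} connected it with a weak Maass form of weight $\frac32$. Let $\chi=\leg{12}{\cdot}$, let $\ell\ge5$ be prime, and put $s_\ell=(\ell^2-1)/24$. Our subject is the congruence
\begin{multline}\label{eq:main}
\spt(\ell^2n-s_\ell)+\chi(\ell)\leg{1-24n}{\ell}\spt(n)+\ell\spt\Bigl(\frac{n+s_\ell}{\ell^2}\Bigr)\\
\equiv\chi(\ell)(1+\ell)\spt(n)\pmod M .
\end{multline}
Let $N_\ell$ be the greatest common divisor, over $n\ge1$, of the differences of the two sides. Thus \eqref{eq:main} holds for all $n$ if and only if $M\mid N_\ell$.

Folsom and Ono \cite{FO} treated $M=3$. Using a theorem of Ono \cite{On}, Garvan went much further.

\begin{theorem}[Garvan \cite{Ga}]\label{thm:G}
We have $72\mid N_\ell$, and $p\mid N_\ell$ for $p=5,7,13$ if $\ell\ne p$.
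\end{theorem}

This gives the modulus $32760=8\cdot4095$. The best improvement known to us is the following. Put
\[
\beta(a)=\begin{cases}3&\text{if }a\equiv5,7\pmod{24},\\ 4&\text{if }a\equiv13,23\pmod{24},\\ 5&\text{if }a\equiv1,11,17,19\pmod{24}.\end{cases}
\]

\begin{theorem}[Garvan and Jennings-Shaffer \cite{GJ}]\label{thm:GJ}
We have $2^{\beta(\ell)}\mid N_\ell$.
\end{theorem}

The congruences modulo powers of $\ell$ itself in \cite{On} and \cite{ABL} have a different shape.

In this paper $M$ is arbitrary. For $m\ge2$ with $6\nmid m$ define
\[
r(m)=\Bigl\lfloor\frac m{12}\Bigr\rfloor+\begin{cases}-1&\text{if }m\equiv1\pmod{12},\\ 1&\text{if }m\equiv11\pmod{12},\\ 0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:A}
Let $\ell\ge5$ be prime and let $Q$ be a prime power.
\begin{enumerate}
\item[(i)] If $\ell\nmid Q$ and \eqref{eq:main} holds modulo $Q$ for $1\le n\le r(Q)$, then it holds modulo $Q$ for all $n$.
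\item[(ii)] If $Q\mid N_\ell$, then $\ell\nmid Q$ and $Q\le(\ell^2+1)/2$.
\end{enumerate}
\end{theorem}

The prime powers with $r(Q)=0$ are $2,4,8,3,9,5,7,13$. So Theorem \ref{thm:G} is the case of (i) in which there is nothing to check. Next we show that every modulus does occur.

\begin{theorem}\label{thm:B}
Let $M\ge1$. There is a finite Galois extension $K/\Q$, unramified outside $6M$, and a union $\mathcal C$ of conjugacy classes of $\operatorname{Gal}(K/\Q)$, containing the identity and complex conjugation, such that for primes $\ell\nmid6M$
\[
M\mid N_\ell\iff\Fr_\ell\in\mathcal C .
\]
In particular, \eqref{eq:main} holds for all $n$ for a set of primes $\ell$ of positive density.
\end{theorem}

We determine exactly when this set contains an arithmetic progression of primes.

\begin{theorem}\label{thm:C}
Suppose $24\mid b$ and $(a,b)=1$. Then $M\mid N_\ell$ for all primes $\ell\equiv a\pmod b$ outside a set of density zero if and only if $M\mid 2^{\beta(a)}\cdot4095$.
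\end{theorem}

Any modulus beyond Theorems \ref{thm:G} and \ref{thm:GJ} therefore requires a nonabelian condition on $\ell$. In several cases we can say what the condition is. Consider the elliptic curves
\begin{gather*}
C_{11}:\ y^2+xy=x^3-45x+81,\qquad C_{17}:\ y^2+xy=x^3-34x+68,\\
C_{19}:\ y^2+xy=x^3-8x .
\end{gather*}

\begin{theorem}\label{thm:D}
Let $\ell\ge5$ be prime.
\begin{enumerate}
\item[(i)] If $p=11$, $17$ or $19$ and $\ell\neq p$, then $p\mid N_\ell$ if and only if $p\mid\#C_p(\F_\ell)$.
\item[(ii)] If $\ell\equiv1\pmod5$, then $25\mid N_\ell$ if and only if $24$ or $(1+\sqrt5)/2$ is a fifth power modulo $\ell$.
\item[(iii)] If $\ell\equiv23\pmod{24}$, then $32\mid N_\ell$ if and only if $X^4-6X^2+6$ has a root modulo $\ell$. If $\ell\equiv5,7,13\pmod{24}$, then $2^{\beta(\ell)+1}\nmid N_\ell$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:A} is proved in Section \ref{sec:A}. We rewrite Garvan's basic identity in terms of Atkin's scalar product, and find the elementary divisors of that product. In Section \ref{sec:B} we pass to the Galois representations of newforms of level $6$ and prove Theorem \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:C} and \ref{sec:D}. The Shimura lift was first applied to \eqref{eq:main} in \cite{GJ}. Our use of Chebotarev's theorem follows Serre \cite{Se2}. The local behaviour of these representations at $2$ and $3$ was used for other partition congruences in \cite{AAT} and \cite{AAD}.

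\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We use the standard notation $\eta$, $\Delta$, $j$, $E_k$, with $q=e^{2\pi iz}$ and $\theta=q\frac{d}{dq}$. We write $\CT$ for the constant term of a $q$-series, and $M_k(R)$ for the entire modular forms of weight $k$ on $\Gamma(1)$ with integer coefficients, tensored with $R$. Throughout, $Q$ is a power of the prime $p$, and $v$ is the $p$-adic valuation.

The Hecke operator $T_k(\ell^2)$ of weight $k+\frac12$ sends $\sum\gamma(n)q^{n/24}$ to
\[
\sum\Bigl(\gamma(\ell^2n)+\chi(\ell)\leg{(-1)^kn}{\ell}\ell^{k-1}\gamma(n)+\ell^{2k-1}\gamma(n/\ell^2)\Bigr)q^{n/24}.
\]
Comparing coefficients gives
\begin{equation}\label{eq:comm}
(\theta F)\mid T_{k+2}(\ell^2)=\ell^2\,\theta\bigl(F\mid T_k(\ell^2)\bigr).
\end{equation}
Let $S=\sum\spt(n)q^{n-1/24}$ and $\alpha=12S+24\theta(\eta^{-1})$. Let $\mathcal S_\ell$ and $\mathcal A_\ell$ be their images under $T_1(\ell^2)-\chi(\ell)(1+\ell)$. The coefficients of $\mathcal S_\ell$ are the differences of the two sides of \eqref{eq:main}.

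Ono \cite{On} proved that $\eta\mathcal A_\ell$ is a weakly holomorphic modular form of weight $2$ on $\Gamma(1)$. So it lies in $\Z[j]\,\theta j$. Atkin \cite{At} proved that
\[
P_\ell:=\ell^3\eta\cdot\bigl(\eta^{-1}\mid T_{-1}(\ell^2)\bigr)-\chi(\ell)\ell(1+\ell)
\]
lies in $\Z[j]$. It is monic of degree $s_\ell$, because
\begin{equation}\label{eq:P}
P_\ell/\eta=q^{-\ell^2/24}-\chi(\ell)\ell^2q^{-1/24}+O(q^{23/24}).
\end{equation}

Atkin's scalar product \cite{KZ} on $\Z_p[j]$ is $(f,g)=\CT(fgE_2)$. For $m\geq1$ define the ideal
\[
I(m)=\{f\in\Z_p[j]:(f,g)\in m\Z_p\text{ for all }g\in\Z_p[j]\}.
\]
For $f\in\Z_p[j]$ let $R_f$ be the unique series in $\Z_p[[q]]$ with $R_f-fE_2\in\Z_p[j]\,\theta j$. Elements of $\Z_p[j]\,\theta j$ have constant term $0$, so
\begin{equation}\label{eq:R}
(f,g)=\CT(gR_f).
\end{equation}
Since $j^n=q^{-n}+\cdots$, we have $f\in I(m)$ if and only if $R_f\in m\Z_p[[q]]$.

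The identity in the next lemma is a reformulation of \cite[Theorem 2.3]{Ga}.

\begin{lemma}\label{lem:R}
We have $R_{P_\ell}=12\ell\,\eta\,\mathcal S_\ell$. Hence $(P_\ell,1)=0$, and $Q\mid\ell N_\ell$ if and only if $P_\ell\in I(12Q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm} and $24\theta\eta=E_2\eta$,
\[
\ell\eta\mathcal A_\ell=12\ell\eta\mathcal S_\ell+24\eta\,\theta(P_\ell/\eta)=12\ell\eta\mathcal S_\ell+24\theta P_\ell-P_\ell E_2 .
\]
Both $\eta\mathcal A_\ell$ and $\theta P_\ell$ lie in $\Z[j]\,\theta j$, and $\eta\mathcal S_\ell=O(q)$.
\end{proof}

Serre \cite[\S2.1]{Se1} showed that $E_2$ is a $p$-adic modular form of weight $2$, for every prime $p$. Consequently, for each $e\geq1$ there are a weight $k>2$ with $k\equiv2\pmod{12(p-1)p^e}$ and forms $h\in M_k(\Z_p)$, $h_0\in M_{k-2}(\Z_p)$ such that
\begin{equation}\label{eq:Serre}
h\equiv E_2,\qquad h_0\equiv1\pmod{p^e}.
\end{equation}
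Here $h_0$ is a power of $E_4$, $E_6$ or $E_{p-1}$. The monic polynomial $h_0\Delta^{-(k-2)/12}$ in $j$ lies in $I(p^e)$, since its product with $E_2$ is congruent to a weakly holomorphic form of weight $2$. So the image of $I(p^e)$ in $\F_p[j]$ is nonzero.

\begin{proposition}\label{prop:rank}
The image of $I(12Q)$ in $\F_p[j]$ is generated by a polynomial of degree $r(Q)+1$. The $\Z_p$-module $\Z_p[j]/I(12Q)$ is generated by $1,j,\dots,j^{r(Q)}$.
\end{proposition}

\begin{proof}
Put $e=v(12Q)$ and $I=I(p^e)$, and let $d+1$ be the degree in question. As $(1,1)=1$, we have $d\ge0$. Since $p^e\in I$, Nakayama's lemma shows that $1,\dots,j^d$ generate $\Z_p[j]/I$. Thus $I$ contains a monic polynomial $P$ of degree $d+1$. We must show that $d=r(Q)$.

Let $\Gamma_n$ be the Gram matrix of $1,j,\dots,j^n$, and let $D_n=\det\Gamma_n$. Take $n$ large. In the basis $1,\dots,j^d,P,jP,\dots$ the matrix $\Gamma_n$ becomes congruent to $\Gamma_d\oplus0$ modulo $p^e$. No elementary divisor of $\Gamma_d$ is divisible by $p^e$, for otherwise $I$ would contain a polynomial of degree at most $d$ that is nonzero modulo $p$. So the valuations $e_0\le\dots\le e_n$ of the elementary divisors of $\Gamma_n$ satisfy $e_d<e\le e_{d+1}$ and $e_0+\dots+e_d=v(D_d)$. Also $v(D_m)\ge e_0+\dots+e_m$ for all $m\le n$. It follows that $d$ is the unique integer $n\ge0$ at which
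\[
\Phi(n):=v(D_n)-(e-\tfrac12)n
\]
is minimal.

Kaneko and Zagier \cite{KZ} give the norms of the monic orthogonal polynomials. For $n\ge1$ their formula is
\begin{align*}
\frac{D_n}{D_{n-1}}&=-12^{6n+1}\frac{(-\frac1{12})_n(\frac5{12})_n(\frac7{12})_n(\frac{13}{12})_n}{(2n-1)!\,(2n)!}\\
&=\frac{12}{(2n-1)!\,(2n)!}\cdot12^{2n}\prod_{\substack{m\ge5,\ (m,6)=1\\ r(m)<n}}m .
\end{align*}
Let $w$ run through $p,p^2,p^3,\dots$. Then $v(12^{2n}\prod m)$ is the number of pairs $(w,m')$ with $m'\ge1$, $(m',6)=1$ and $r(wm')<n$. For $p\ge5$ this is clear. For $p=2$ both numbers are $4n$, and for $p=3$ both are $2n$. Summing, and writing $x_+=\max(x,0)$, we get
\[
v(D_n)=v(12)n+\sum_w\Bigl(\sum_{(m',6)=1}\bigl(n-r(wm')\bigr)_+-\sum_{c\ge1}(2n+1-wc)_+\Bigr).
\]
The definition of $r$ gives $r(w(6c-1))+r(w(6c+1))=wc-1$. With $x=n-r(w(6c-1))$ and $y=n-r(w(6c+1))$, we therefore have
\[
\Phi(n)=\Bigl(\sum_w\bigl(n-r(w)\bigr)_+-\bigl(v(Q)-\tfrac12\bigr)n\Bigr)+\sum_{w,c}\bigl(x_++y_+-(x+y)_+\bigr).
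\]

Note that $r$ is nondecreasing on the multiples of $p$ in its domain. When $n$ increases by $1$, the first bracket changes by $\#\{w:r(w)\le n\}-v(Q)+\frac12$. This is positive exactly when $n\ge r(Q)$, so the bracket is minimal at $n=r(Q)$. Each term of the last sum is nonnegative, and it vanishes unless $xy<0$. The number $Q$ never lies strictly between $w(6c-1)$ and $w(6c+1)$, so all these terms vanish at $n=r(Q)$. Hence $d=r(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Under the hypothesis of (i), Lemma \ref{lem:R} and \eqref{eq:R} give $(P_\ell,j^n)\in12Q\Z_p$ for $0\le n\le r(Q)$. By Proposition \ref{prop:rank}, $P_\ell\in I(12Q)$, and so $Q\mid N_\ell$.

For (ii), suppose that $Q\mid\ell N_\ell$. Then the monic polynomial $P_\ell$ lies in $I(12Q)$, so $r(Q)+1\le s_\ell$. Therefore $Q\le12r(Q)+13\le(\ell^2+1)/2$. This rules out $Q=\ell^2$, so $\ell\nmid N_\ell$.
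\end{proof}

We record a consequence for later use.

\begin{lemma}\label{lem:modp}
\begin{enumerate}
\item[(a)] If $p\ge5$, the reductions of the series $R_f$ modulo $p$ make up $M_{p+1}(\F_p)$.
\item[(b)] If $p\mid32760$, $f\in I(12Q)$ and $0\le n\le r(Q)$, then $\CT(fg)=0$ for all $g\in M_{12n+14}(\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The reductions lie in $M_{p+1}(\F_p)$, because $E_2\equiv E_{p+1}$ and $E_{p-1}\equiv1\pmod p$. They form a space isomorphic to $\Z_p[j]/I(p)$, whose dimension is $r(p)+1=\dim M_{p+1}(\F_p)$.

(b) We have $E_4^3-720\Delta\equiv1\pmod{65520}$; see \cite[\S2]{Ga}. Thus $\Delta^{-1}\equiv j-720\pmod p$. By the remark after \eqref{eq:Serre}, the generator in Proposition \ref{prop:rank} divides a power of $j-720$, so it is $(j-720)^{r(Q)+1}$. Hence $f\equiv f_1\Delta^{-n-1}$ with $f_1\in\Z[j]$. So $fg$ is the reduction of a weakly holomorphic form of weight $2$.
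\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Let $k\ge4$ be even and let $g\in M_k(\Z)$. Write $\eta g=\sum\gamma(n)q^{n/24}$, and define
\[
c_m(g)=\chi(m)\gamma(m^2),\qquad \Sh(g)=\sum_{n\ge1}\sum_{d\mid n}d^{k-1}c_{n/d}(g)\,q^n .
\]
We need the following case of \cite[Theorem 1.1]{AAD}, which refines a theorem of Yang \cite{Ya}.

\begin{theorem}[Ahlgren, Andersen and Dicks]\label{thm:AAD}
The series $\Sh(g)$ lies in the subspace of $S_{2k}^{\mathrm{new}}(\Gamma_0(6))$ on which the Atkin--Lehner involutions $W_2$ and $W_3$ act as $-1$. The operator $\chi(\ell)T_k(\ell^2)$ on $\eta g$ corresponds to $T_\ell$ on $\Sh(g)$.
\end{theorem}

Let $\T$ be the $\Z_p$-algebra generated by the operators $T_\ell$, $\ell\nmid6p$, on this subspace. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $6p\infty$. Let $\omega$ be the $p$-adic cyclotomic character and let $\iota\in G$ be a complex conjugation.

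We twist the Galois representations of the newforms by $\omega^{1-k}$ and take their product. This gives $\rho:G\to \mathrm{GL}_2(\T\otimes\overline{\Q}_p)$ with determinant $\omega$ and continuous trace
\[
t:G\to\T,\qquad t(\Fr_\ell)=\ell^{1-k}T_\ell .
\]
Let $\pi\in\{2,3\}$ with $\pi\ne p$. Each of the newforms has $\pi$-th coefficient $\pi^{k-1}$. By \cite{Ca}, the restriction of $\rho$ to a decomposition group $G_\pi$ is therefore conjugate to $\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$. Put
\[
u=t-1-\omega .
\]
Then
\begin{equation}\label{eq:zeros}
u(1)=u(\iota)=0,\qquad u(G_\pi)=0 .
\end{equation}
The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
t(xy^2)=t(y)t(xy)-\omega(y)t(x)\qquad(x,y\in G).
\end{equation}

Now suppose that $k\equiv2\pmod{(p-1)p^{e-1}}$. Let $V\subset M_k(\Z/p^e)$ be a submodule such that $\eta V$ is stable under $T_k(\ell^2)$ for all $\ell\nmid6p$. Writing $[q]F$ for the coefficient of $q$ in $F$, we define the finite ring
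\[
A(V)=\T/\{T:[q]\,T\Sh(g)=0\text{ for all }g\in V\}.
\]
By \eqref{eq:P}, for $g\in V$ we have
\[
[q]\,u(\Fr_\ell)\Sh(g)=\ell^{-1}\bigl(c_\ell(g)-\ell^2c_1(g)\bigr)=\chi(\ell)\ell^{-1}\CT(P_\ell\,g).
\]
So, for any integer $m$,
\begin{equation}\label{eq:crit}
m\,u(\Fr_\ell)=0\text{ in }A(V)\iff m\CT(P_\ell\,g)=0\text{ for all }g\in V .
\end{equation}

\begin{proposition}\label{prop:galois}
Let $e=v(12Q)$, choose $k$ as in \eqref{eq:Serre}, and let $V_Q$ consist of the reductions of the series $R_f$ modulo $p^e$. Then $V_Q$ satisfies the conditions above. For $\ell\nmid6p$ and $m\in\Z$,
\[
Q\mid mN_\ell\iff m\,u(\Fr_\ell)=0\text{ in }A(V_Q).
\]
\end{proposition}

\begin{proof}
If $R_f=fE_2+f_1\theta j$, then $R_f\equiv fh+h_0f_1\theta j$. This is a weakly holomorphic form of weight $k$ with no pole modulo $p^e$. So $V_Q\subset M_k(\Z/p^e)$.

The series $\eta R_f$ are exactly the elements of
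\[
24\theta\bigl(\eta\,\Z_p[j]\bigr)+\eta\,\Z_p[j]\,\theta j
\]
with no negative powers of $q$. The Hecke operators preserve the weakly holomorphic forms of weights $\frac12$ and $\frac52$ with the multiplier of $\eta$, namely $\eta\Z_p[j]$ and $\eta\Z_p[j]\theta j$. By \eqref{eq:comm}, $T_2(\ell^2)$ thus preserves the set of series $\eta R_f$. Moreover $T_2(\ell^2)\equiv T_k(\ell^2)\pmod{p^e}$. The last assertion follows from \eqref{eq:crit}, \eqref{eq:R} and Lemma \ref{lem:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For each prime power $Q$ exactly dividing $M$, the class function $u:G\to A(V_Q)$ factors through a finite Galois group. Let $K$ be the compositum of the corresponding fields, and let $\mathcal C$ be the common zero set of these functions. Now apply Proposition \ref{prop:galois}, \eqref{eq:zeros} and Chebotarev's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

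Let $H$ be the closure of the commutator subgroup of $G$, so that $G/H=\prod_{\pi\mid6p}\Z_\pi^\times$. The \emph{class} of an element of $G$ is its image in $\operatorname{Gal}(\Q(\zeta_{24})/\Q)=(\Z/24)^\times$.

We begin with first order deformations of $1+\omega$, in the coordinates of Wiles \cite{Wi}. Suppose that $p\ge5$ and that $\T$ has a quotient $\F_p[\eps]$, with $\eps^2=0$, in which $t\equiv1+\omega\pmod\eps$. Choose a basis with $\rho(\iota)=\operatorname{diag}(1,-1)$. The functions
\[
\rho_{11}(x),\ \rho_{22}(x)=\tfrac12\bigl(t(x)\pm t(\iota x)\bigr),\qquad
\xi(x,y):=\rho_{12}(x)\rho_{21}(y)
\]
take values in $\T$, because $\xi(x,y)=\rho_{11}(xy)-\rho_{11}(x)\rho_{11}(y)$. We view them in $\F_p[\eps]$. Modulo $\eps$ they are $1$, $\omega$ and $0$. Matrix multiplication then gives
\[
\xi(xx',y)=\xi(x',y)+\omega(x')\xi(x,y),\qquad \xi(x,yy')=\xi(x,y)+\omega(y)\xi(x,y').
\]
Let $G_1$ be the kernel of $\omega$ modulo $p$. It follows that $\xi$ is additive on $G_1$ in each variable, and that for $x,y\in G_1$ and $\sigma\in G$,
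\begin{equation}\label{eq:equiv}
\xi(\sigma x\sigma^{-1},y)=\omega(\sigma)^{-1}\xi(x,y),\qquad \xi(x,\sigma y\sigma^{-1})=\omega(\sigma)\xi(x,y).
\end{equation}
From $\det\rho=\omega$ we also get
\begin{equation}\label{eq:uxi}
u(x)=\xi(x,x)\qquad(x\in G_1).
\end{equation}
Let $\lambda(n)=(n^{p-1}-1)/p \bmod p$ be the Fermat quotient. Through $\omega$ we regard it as a homomorphism $G\to\F_p$.

\begin{lemma}\label{lem:tangent}
In this situation, if $u$ vanishes on a coset $x_0H$, then $u$ is a constant multiple of $\eps(1-\omega)\lambda$.
\end{lemma}

\begin{proof}
Let $x,y\in H$. If $x_0\in G_1$, then polarizing \eqref{eq:uxi} gives $\xi(x,y)=-\xi(y,x)$. If $x_0\notin G_1$, then
\[
0=t(x_0xy)-t(x_0yx)=\bigl(1-\omega(x_0)\bigr)\bigl(\xi(x,y)-\xi(y,x)\bigr),
\]
so $\xi(x,y)=\xi(y,x)$. In either case, conjugate $x$ by some $\sigma$ with $\omega(\sigma)^2\not\equiv1\pmod p$. By \eqref{eq:equiv} we find $\xi=0$ on $H\times H$.

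For $y\in H$ the function $\xi(\cdot,y)$ now factors through $G/H$, and it vanishes at $\iota$. Hence $\xi(x,y)=\xi(\iota x,y)=\xi(x\iota,y)=-\xi(x,y)$ for all $x\in G$. So $\xi=0$ on $G\times H$. The same argument in the second variable gives $\xi=0$ on $G\times G$. Thus $\rho_{11}$ is a character with values in $1+\eps\F_p$, and $\rho_{22}=\omega/\rho_{11}$. Every homomorphism $G/H\to\F_p$ is a multiple of $\lambda$, and the lemma follows.
\end{proof}

We turn to Theorem \ref{thm:C}. Sufficiency is given by Theorems \ref{thm:G} and \ref{thm:GJ}. For necessity, let $Q$ be one of
\[
2^{\beta(a)+1},\quad27,\quad25,\quad49,\quad169,\quad\text{or a prime }p\nmid32760,
\]
and suppose that $Q\mid N_\ell$ for all primes $\ell\equiv a\pmod b$ outside a set of density zero. We seek a contradiction.

Let $x_0\in G$ be the image of an automorphism of $\overline\Q$ sending $\zeta_b$ to $\zeta_b^a$. Let $V$ be $V_Q$ or one of the spaces in Lemma \ref{lem:modp}. By Lemmas \ref{lem:R} and \ref{lem:modp}, \eqref{eq:crit} and Chebotarev's theorem,
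\begin{equation}\label{eq:coset}
u(x_0H)=0\quad\text{in }A(V).
\end{equation}

\subsection*{Case 1: $Q=16$, $64$ or $27$}
Take $V=M_{12r(Q)+14}(\F_p)$. It contains $\Delta^i$ for $i\le r(Q)$, since $E_4\equiv E_6\equiv1\pmod p$. Let $J$ be the open normal subgroup of all $y\in G$ such that $t(xy)=t(x)$ in $A(V)$ for every $x$. By \eqref{eq:CH}, $y^2\in J$ whenever $t(y)=0$ and $\omega(y)=-1$ in $A(V)$.

For $p=2$ this applies to $\iota$ and to all elements of $G_3$. For $p=3$ it applies to all lifts of Frobenius in $G_2$. In each case these elements generate $G/H$ topologically. So $G/HJ$ has exponent dividing $2$, and it is a quotient of $(\Z/24)^\times$. If $p=3$ and $\tau$ is in the inertia group at $2$, then \eqref{eq:CH} gives $t(x\tau^3)=3t(x\tau)-2t(x)=t(x)$. So in that case $G/HJ$ is even a quotient of $(\Z/3)^\times$.

Now \eqref{eq:coset} shows that $u(\Fr_\ell)=0$ for \emph{every} prime $\ell\ge5$ congruent to $a$ modulo $24$ (if $p=2$) or modulo $3$ (if $p=3$). Hence $p\mid c_\ell(\Delta^i)$ for these $\ell$ and $1\le i\le r(Q)$. Up to sign, $c_\ell(\Delta^i)$ is the coefficient of $q^{s_\ell-i}$ in $\prod(1-q^n)^{24i+1}$. The pentagonal number theorem shows that it is prime to $p$ for the following pairs.
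\[
\begin{array}{c|c|l}
Q&r(Q)&(\ell,i)\\ \hline
16&1&(5,1),\ (7,1)\\
64&5&(73,4),\ (11,5),\ (17,3),\ (19,3)\\
27&2&(5,1),\ (7,2)
\end{array}
\]
These pairs cover every relevant class, so we have a contradiction.

\subsection*{Case 2: $Q=32$}
Here $a\equiv13$ or $23\pmod{24}$. Choose $\tau$ in the inertia group at $3$ with image $-1$ in $\Z_3^\times$. Then $\tau$ has class $17$, and $\tau^2\in H$. By \eqref{eq:CH}, $2u(x\tau)=u(x)+u(x\tau^2)$. So $2u$ vanishes on $x_0\tau H$ in $A(V_{32})$. By Proposition \ref{prop:galois}, $16\mid N_\ell$ for all primes in some progression inside the class $17a\equiv5$ or $7\pmod{24}$. This contradicts Case 1.

\subsection*{Case 3: $p\ge5$}
Take $V=M_k(\F_p)$, with $k=p+1$ if $Q=p$ and $k=26$ if $Q=p^2$. Then $V$ contains a cusp form $g=q+\cdots$, and $c_5(g)=-1$. For $p=5$ we have $g=q-48q^2+\cdots$ and $c_7(g)=49$. So $u$ is not identically zero in $A=A(V)$.

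The values of $u$ generate the $\F_p$-algebra $A$. If they lie in every maximal ideal, then $A$ is local with residue field $\F_p$. It then has a quotient $\F_p[\eps]$ with $u\ne0$, to which Lemma \ref{lem:tangent} applies.

Otherwise some maximal ideal gives a semisimple representation $\bar\rho:G\to \mathrm{GL}_2(\overline\F_p)$ with trace $t\ne1+\omega$. By \eqref{eq:coset}, the matrix $\bar\rho(x_0)(\bar\rho(x)-1)\bar\rho(y)$ has trace $0$ for all $x,y\in H$. If $\bar\rho|_H$ were irreducible, Burnside's theorem would force $\bar\rho(H)=1$, which is absurd. So $\bar\rho|_H$ is a sum of two characters. As $G/H$ is abelian, $\bar\rho$ is then a sum of two characters or is induced from a quadratic field. Its image has no nontrivial unipotent element, so $\bar\rho$ is unramified at $2$ and $3$.

Thus, in a suitable quotient of $A$, one of the following holds:
\begin{enumerate}
\item[(a)] $t=\omega^i+\omega^{1-i}$, with $i\not\equiv0,1\pmod{p-1}$;
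\item[(b)] $t(x)=0$ whenever $\omega(x)$ is a nonresidue modulo $p$;
\item[(c)] $t=1+\omega+\eps(1-\omega)\lambda$.
\end{enumerate}
If $p=5,7,13$, then $\pi=2,3,2$ respectively is a primitive root modulo $p^2$. The equation $t(\Fr_\pi)=1+\pi$ from \eqref{eq:zeros} excludes (a), (b) and (c).

It remains to treat $Q=p\ge11$, with $k=p+1$. We use the filtration $\operatorname{fil}$ of modular forms modulo $p$ of level $36$; see \cite[\S4]{Gr}. It is congruent to the weight modulo $p-1$, and
\begin{equation}\label{eq:fil}
\operatorname{fil}(\theta f)=\operatorname{fil}(f)+p+1\quad\text{if }p\nmid\operatorname{fil}(f).
\end{equation}
Every linear functional on $A$ has the form $T\mapsto[q]\,T\Sh(g)$ with $g\in V$. So there is a form $\sum b_nq^n$ over $\overline\F_p$, of weight $2p+2$ and level $6$, with the following property. For $(n,6p)=1$, $b_n$ is the image of $T_n$ in cases (a) and (b), and the coefficient of $\eps$ in that image in case (c). Then
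\[
F=\sum_{(n,6)=1}nb_nq^n
\]
is a nonzero form of weight $3p+3$ and level $36$. For even $\kappa\ge2$ let $\G_\kappa=\sum_{(n,6)=1}\sigma_{\kappa-1}(n)q^n$. This is an entire modular form of weight $\kappa$ on $\Gamma_0(36)$, also for $\kappa=2$. It has filtration $\kappa$ if $\kappa\le p-1$.

In case (a), let $1\le\mu<\nu\le p-1$ represent $2+i$ and $3-i$ modulo $p-1$, in some order. Then $F=\theta^\mu\G_{\nu-\mu+1}$. By \eqref{eq:fil} its filtration is $\nu-\mu+1+\mu(p+1)$, so $\mu\le2$. If $\mu=2$, then $i\equiv0$ or $1$, which is excluded. If $\mu=1$, then $t(\Fr_2)=2^{-1}+2^2\ne3$, contrary to \eqref{eq:zeros}.

In case (b), $\theta^{(p-1)/2}F=F$. The filtration of $F$ is one of $6$, $p+5$, $2p+4$, $3p+3$, so it is $6$, $5$, $4$ or $3$ modulo $p$. Since $6+(p-3)/2<p$, each of these $(p-1)/2$ applications of $\theta$ raises the filtration. This is impossible.

In case (c),
\[
F=\sum_{(mn,6p)=1}m^2n^3\bigl(\lambda(m)-\lambda(n)\bigr)q^{mn}\equiv\frac Yp,\qquad Y:=\theta^{p+1}\G_2-\theta^2\G_{2p}.
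\]
Write $Y=\sum_{i=0}^{p+1}f_iE_2^i$, where $f_i$ is a $p$-integral modular form of weight $2p+4-2i$. The derivation $\partial=12\,\partial/\partial E_2$ satisfies
\[
\frac{\partial^i}{i!}\theta^nf=\binom ni(\kappa+n-1)(\kappa+n-2)\cdots(\kappa+n-i)\,\theta^{n-i}f
\]
for $f$ modular of weight $\kappa$. Hence $p\mid f_i$ for $i\ge2$, and $f_{p+1}=12^{-p-1}(p+2)!\,\G_2$. The $q$-expansions of $Y$ and of
\[
\partial Y=(p+1)(p+2)\theta^p\G_2-2(2p+1)\theta\G_{2p}
\]
vanish modulo $p$. So $p\mid f_1$ and $p\mid f_0$ as well. Therefore
\[
F\equiv\sum_{i=0}^{p+1}(f_i/p)\,E_{p+1}^i\,E_{p-1}^{p+1-i}\pmod p .
\]
Modulo $p$, the form $E_{p-1}$ has no zero in common with $E_{p+1}$ and does not divide $\G_2$. So it does not divide the right side. Thus $\operatorname{fil}(F)=p^2+2p+3>3p+3$. This contradiction proves Theorem \ref{thm:C}.\qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

\subsection*{Part (i)}
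The space $M_{p+1}(\F_p)$ is spanned by $E_2$ and the normalized cusp form $g=q+b_2q^2+\cdots$ of weight $p+1$. By Lemmas \ref{lem:R} and \ref{lem:modp}(a), $p\mid N_\ell$ if and only if $p\mid c_\ell(g)$. The number $c_\ell(g)$ is the $\ell$-th coefficient of
\[
F=\Sh(g)=-q^5+(1-b_2)q^7-2^pq^{10}+O(q^{11}).
\]
The curve $C_p$ has conductor $6p$ and split multiplicative reduction at $2$ and $3$. With $n_\ell=\#C_p(\F_\ell)$ we have the following data.
\[
\begin{array}{c|c|c|c|c}
p&\text{discriminant}&n_5&n_7&b_2\\ \hline
11&2^{10}\,3^5\,11&10&10&-24\\
17&2^8\,3^4\,17&8&8&-528\\
19&2^6\,3^3\,19&6&12&456
\end{array}
\]
Let $f$ be the sum of the newform of $C_p$ and $\frac1{24}\sum_{d\mid6}\mu(d)\,d\,E_2(dz)$, where $\mu$ is the M\"obius function. (For $p=11$ this newform also occurs in \cite[\S2]{AAD}.) Then $f\in M_2(\Gamma_0(6p))$, and $f\mid W_d=\mu(d)f$ for $d\mid6$. The $\ell$-th coefficient of $f$ is $-n_\ell$, and
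\[
\theta f=-5n_5q^5-7n_7q^7-10n_5q^{10}+O(q^{11}).
\]
It suffices to prove that $\theta f\equiv5n_5F\pmod p$. The table shows that this holds up to $O(q^{11})$.

We use Serre's trace argument \cite[\S3]{Se1}. For $d\mid6$ put
\[
B_d=\bigl(E_{p-1}(dz)-p^{p-1}E_{p-1}(pdz)\bigr)^2,\qquad\varphi_d=f\,\theta B_d-(p-1)B_d\,\theta f .
\]
Then $B_d\equiv1\pmod p$ and $B_d\mid W_p\equiv0\pmod{p^{p+1}}$. The form $\varphi_d$ is a Rankin--Cohen bracket of weight $2p+2$ on $\Gamma_0(6p)$. Its trace to $\Gamma_0(6)$ is
\[
\psi_d=\varphi_d+p^{-p}\,\varphi_d\mid W_p\mid U_p\equiv\theta f\pmod p .
\]
Also $\psi_1\mid W_d=\mu(d)d^{p-1}\psi_d$. So $D=\psi_1-5n_5F$ satisfies $D\mid W_d\equiv\mu(d)D\pmod p$. Modulo $p$, it therefore vanishes to order at least $11$ at each of the four cusps. A nonzero form of weight $2p+2$ on $\Gamma_0(6)$ over $\F_p$ has only $2p+2\le40$ zeros. Hence $D\equiv0$.

\subsection*{Part (ii)}
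Let $V=M_{26}(\F_5)$. It has the basis $E_2$ and $g=\Delta E_{14}\equiv\theta\Delta\equiv\sum n^2\sigma_1(n)q^n$.

By Proposition \ref{prop:rank} and $(P_\ell,1)=(j-720,1)=0$, we have $P_\ell\equiv m(j-720)$ modulo $I(25)$ for some integer $m$. Now $j-720=P_5$ lies in $I(5)$ but not in $I(25)$. So $25\mid N_\ell$ if and only if $5\mid m$. By Lemma \ref{lem:modp}(b), $m\equiv\CT(P_\ell\,g)=\chi(\ell)c_\ell(g)\pmod5$. We must therefore decide when $c_\ell(g)=0$.

Multiplying $g$ by $\eta=\sum_{n\ge1}\chi(n)q^{n^2/24}$, we find
\[
c_5(g)=c_7(g)=-1,\quad c_{35}(g)=1,\quad c_{11}(g)=2,\quad c_{31}(g)=c_{41}(g)=3 .
\]
The operator on $\eta V$ corresponding to $u(\Fr_\ell)$ is $\chi(\ell)\ell^{-1}T_{26}(\ell^2)-1-\ell$. It kills $\eta E_2=24\theta\eta$. For $\ell=7$, the values above show that it sends $\eta g$ to a nonzero form whose coefficient of $q^{25/24}$ is zero. Such a form is a multiple of $\eta E_2$. Thus $u(\Fr_7)$ is nonzero and has square zero. Since $\dim A(V)\le2$, we get $A(V)=\F_5[\eps]$. We scale $\eps$ so that $u(\Fr_\ell)=\ell^{-1}c_\ell(g)\,\eps$.

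Let $\zeta=\zeta_5$ and $\phi=\zeta+\zeta^{-1}=2/(1+\sqrt5)$. For a unit $\delta$ of $\Z[\zeta,\frac1{30}]$ define $\kappa_\delta:G_1\to\F_5$ by $x(\delta^{1/5})=\zeta^{\kappa_\delta(x)}\delta^{1/5}$. The field $\Q(\zeta)$ has class number one, and $2$ and $3$ are inert in it. So $\operatorname{Hom}(G_1,\F_5)$ has the basis $\kappa_\zeta,\kappa_\phi,\kappa_2,\kappa_3,\kappa_5$. Conjugating the argument by $\sigma$ multiplies these by $1,\omega(\sigma)^{-1},\omega(\sigma),\omega(\sigma),\omega(\sigma)$. By \eqref{eq:equiv} and \eqref{eq:uxi} there are $m_2,m_3,m_5\in\F_5$ with
\[
u=\eps\,\kappa_\phi\cdot(m_2\kappa_2+m_3\kappa_3+m_5\kappa_5)\quad\text{on }G_1 .
\]
We evaluate at three Frobenius elements, using $\delta^{(\ell-1)/5}\equiv\zeta^{\kappa_\delta}$.
\[
\begin{array}{c|c|cccc|c}
\ell&\zeta\bmod\ell&\kappa_\phi&\kappa_2&\kappa_3&\kappa_5&u/\eps\\ \hline
11&4&2&1&3&4&2\\
31&16&1&4&1&0&3\\
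41&10&1&1&0&2&3
\end{array}
\]
The only solution is $(m_2,m_3,m_5)=(3,1,0)$. So $u=\eps\,\kappa_\phi\kappa_{24}$ on $G_1$, which proves (ii).

\subsection*{Part (iii)}
Let $p=2$, and let $G'$ be the subgroup of elements of class $1$, $11$, $17$ or $19$. Let $V$ be $M_{26}(\F_2)$, $M_{38}(\F_2)$ or $V_{32}$. By Theorem \ref{thm:GJ}, Lemma \ref{lem:modp}(b) and \eqref{eq:crit}, we have $u(G')=0$ in $A(V)$.

If $x\notin G'$ and $y\in G$, then exactly one of $y$ and $xy$ lies in $G'$. Call it $y'$, and call the other $y''$. Then \eqref{eq:CH} becomes
\begin{equation}\label{eq:sq}
u(xy^2)=-\omega(y)u(x)+\bigl(1+\omega(y')\bigr)u(y'').
\end{equation}
The squares topologically generate the subgroup of elements of class $1$. For the first two choices of $V$, it follows that $u(x)$ depends only on the class of $x$. The numbers $c_5(\Delta)$, $c_7(\Delta)$ and $c_{13}(\Delta^2)$ are odd. By Lemma \ref{lem:modp}(b), $16\nmid N_\ell$ for $\ell\equiv5,7\pmod{24}$, and $32\nmid N_\ell$ for $\ell\equiv13\pmod{24}$.

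Now take $V=V_{32}$. Proposition \ref{prop:galois} gives $4u=0$. By \eqref{eq:sq}, $2u(x)$ depends only on the class of $x$. It is $0$ on class $23$, by Theorem \ref{thm:GJ}. On class $7$ it is an element $z$ of order $2$, by the previous paragraph. For $x$ of class $23$, \eqref{eq:sq} now reads
\[
u(xy^2)=u(x)+\begin{cases}z&\text{if $y$ has class $7$ or $17$},\\0&\text{otherwise.}\end{cases}
\]
Since $u(\iota)=0$, we have $u(\iota y_1^2\cdots y_n^2)=0$ if and only if an even number of the $y_i$ have class $7$ or $17$.

The splitting field $L$ of $X^4-6X^2+6$ is totally real and unramified outside $6$. It is dihedral of degree $8$, contains $\sqrt3$, and is cyclic over $\Q(\sqrt2)$. So $y^2$ acts on $L$ as the central involution if $y$ has class $7$ or $17$, and trivially otherwise. Hence, for $x$ of class $23$, $u(x)=0$ if and only if $x$ is trivial on $L$. The central involution fixes no root of the quartic, and (iii) follows.\qed

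\medskip
We end with three examples. For $\ell=7$ and $n=1$ the two sides of \eqref{eq:main} differ by $\spt(47)+9=706680=4680\cdot151$, so Theorem \ref{thm:A} gives $N_7=4680$. Since $24\equiv(-4)^5\pmod{131}$, the congruence \eqref{eq:main} holds for $\ell=131$ modulo $20\cdot32760$. Since $30$ is a root of $X^4-6X^2+6$ modulo $167$, it holds for $\ell=167$ modulo $4\cdot32760$.

\end{document}
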